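\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tS}{\widetilde\Sigma}

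\begin{document}

\title{A Hodge-generic complete rational curve in the moduli space of curves of genus 3, and complete rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hodge-generic complete rational curve in the coarse moduli space $\Mc_3$ of smooth complex curves of genus $3$. We also construct, for infinitely many $g$, a complete rational surface in $\Mc_g$. For each such $g$, every smooth projective curve is the normalization of a complete curve in $\Mc_g$.
\end{abstract}

\maketitle

All varieties in this paper are complex. We write $\Mc_g$, $\Mc_{g,1}$ and $\Ac_g$ for the \emph{coarse} moduli spaces of smooth curves, of pointed smooth curves, and of principally polarized abelian varieties. Harris \cite{Har} asked how large a complete subvariety of $\Mc_g$ can be, and called for explicit examples. The dimension is at most $g-2$ by Diaz \cite{Dia}. On the other hand, iterating the covering construction of Kodaira \cite{Kod} and Parshin \cite{Par} produces any prescribed dimension once $g$ is large.

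A second question is how \emph{simple} a complete subvariety can be. The moduli stack is hyperbolic, so a family of smooth curves over $\PP^1$ is isotrivial. The coarse space behaves differently: Oort \cite{Oor} used a covering construction to find complete rational curves in $\Mc_g$ for infinitely many $g$. Explicit complete curves of higher genus are given in \cite{GDH,Ste}. All of these examples have $g\ge4$.

In genus $3$, the first explicit complete curve is due to Zaal \cite{Zaa}, who used Prym varieties. Grushevsky and Ritzenthaler \cite{GR} recently asked how small the genus of such a curve can be. Using theta constants and computer algebra, they found one of geometric genus $5$. Their curve is moreover \emph{Hodge-generic}, meaning that the Jacobian of its very general member has Hodge group $\Sp_6$. A family of covers of curves of positive genus never has this property. We show that the minimal genus is $0$, even among Hodge-generic curves, and that complete rational subvarieties also exist in dimension two.

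\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{it:1} The space $\Mc_3$ contains a Hodge-generic complete rational curve.
\item\label{it:2} For infinitely many $g$, the space $\Mc_g$ contains a complete rational surface.
\item\label{it:3} For each $g$ as in \eqref{it:2}, every smooth projective curve is the normalization of a complete curve in $\Mc_g$.
\end{enumerate}
\end{theorem}

Thus in a single moduli space there is no restriction at all on the genus, the gonality or the isomorphism class of a complete curve. We know of no earlier example of a complete rational subvariety of $\Mc_g$ of dimension greater than one. The proofs use no computer calculation.

The next two statements mark the limits of the theorem. First, Hodge-genericity in \eqref{it:1} cannot be replaced by passing through a very general point.

\begin{proposition}\label{prop:general}
No complete rational curve passes through a very general point of $\Mc_3$.
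\end{proposition}

Second, our surface is the case $d=2$ of a sequence of complete subvarieties $X_d$ of dimension $d$, built from a fixed curve in Section~\ref{sec:surface}. The higher terms of such a sequence become of general type at a threshold that does not depend on the curve.

\begin{proposition}\label{prop:seven}
Let $C$ be a smooth projective curve of genus at least $2$, and let $G\subset\Aut(C)$ act diagonally on $C^n$. If $n\ge7$, then $C^n/G$ is of general type. Consequently, every subvariety of dimension at least $7$ of any of the varieties $X_d$ is of general type.
\end{proposition}

That $C^n/G$ is of general type for \emph{some} $n$, depending on $C$ and $G$, is known from work on fibered powers; see \cite{CHM} and \cite[Cor.~2.4]{Abr}.

\begin{remark}
We make no progress on the maximal dimension in Harris's question. The genera in \eqref{it:2} are very large, and we do not know whether any $\Mc_g$ contains a complete rational threefold. We also do not determine the minimal genus of a complete curve through a general point of $\Mc_3$, which is at most $19$ by \cite{GR}. For lower bounds at a general point when $g$ is large, see \cite{Cov}.
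\end{remark}

\section{Review on Prym varieties and Heisenberg covers}

Let $C$ be a non-hyperelliptic curve of genus $3$, let $P\ne Q$ be points of $C$, and let $L$ be a line bundle with $L^2\simeq\Oc_C(P+Q)$. These data define a double cover $Y\to C$ of genus $6$, with covering involution $\iota$. Its Prym variety $A\subset JY$ has dimension $3$, the theta divisor of $JY$ restricts to twice a principal polarization on $A$, and $H^{1,0}(A)=H^0(C,K_C\otimes L)$; see \cite{Mum}.

Suppose that $C$ is fixed and that $P,Q$ move with velocities $\dot P,\dot Q$. The derivative of the period map of $A$ is a symmetric bilinear form $\vartheta$ on $H^{1,0}(A)$. The codifferential of the Prym map is the multiplication map to $H^0(K_C^2(P+Q))$ (see for instance \cite{MP}). Hence, up to a non-zero constant,
\begin{equation}\label{eq:KS}
\vartheta(s,s')=\langle\dot P,\Res_P(ss')\rangle+\langle\dot Q,\Res_Q(ss')\rangle ,
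\end{equation}
where the residue of a quadratic differential at a simple pole is regarded as a cotangent vector. Part (a) of the next lemma is the basis of Zaal's construction \cite{Zaa}; we include a short proof.

\begin{lemma}\label{lem:prym}
\textup{(a)} The Prym variety $A$ is the Jacobian of a smooth curve of genus $3$.

\textup{(b)} The form $\vartheta$ has rank at most $2$. It has rank $1$ if $\dot P\ne0$ and $\dot Q=0$.
\end{lemma}

\begin{proof}
(a) By \cite{OU} it suffices to show that $A$ is indecomposable. Otherwise it has a principally polarized elliptic factor $E$, on which the theta divisor of $JY$ has degree $2$. The dual of the inclusion $E\subset JY$ then gives a map $f\colon Y\to E$ of degree $2$. Since $\iota$ acts on $E$ by $-1$, we have $f\circ\iota=c-f$ for some $c\in E$. So $f$ descends to a map of degree $2$ from $C$ to $E/(x\sim c-x)\simeq\PP^1$, a contradiction.

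(b) Each term of \eqref{eq:KS} is a multiple of the square of an evaluation map. The evaluation at $P$ vanishes only if $P$ is a base point of $K_C\otimes L$. By Riemann--Roch this means $L\simeq\Oc_C(P)$, which would force $P=Q$.
\end{proof}

For the surface we need a cover of a pointed curve that involves no choices. Heisenberg covers were used to build Kodaira fibrations in \cite{CP}, and characteristic covers to embed one mapping class group in another in \cite{ALS}.

Let $(Y,y)$ be a pointed curve of genus $h\ge2$, and fix a prime $\ell>42(2h-1)$. The group $\pi_1(Y\setminus\{y\})$ is free. Its largest quotient of exponent $\ell$ and nilpotency class $2$ is a central extension of $V=H_1(Y,\FF_\ell)$ by $\bigwedge^2V$. Dividing by the kernel of the intersection form $\bigwedge^2V\to\FF_\ell$ gives a group $H$ of order $\ell^{2h+1}$. A small loop around $y$ maps to $\pm h\neq0$ in the central subgroup $\FF_\ell$. We thus obtain a Galois cover $\Phi_\ell(Y,y)\to Y$ with group $H$, branched exactly at $y$, with ramification index $\ell$. Its genus $g$ satisfies
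\begin{equation}\label{eq:genus}
2g-2=\ell^{2h}\bigl((2h-1)\ell-1\bigr).
\end{equation}

\begin{lemma}\label{lem:heis}
The construction defines an injective holomorphic map $\Phi_\ell\colon\Mc_{h,1}\to\Mc_g$. Moreover, every isomorphism $\Phi_\ell(Y,y)\to\Phi_\ell(Y',y')$ descends to an isomorphism $(Y,y)\to(Y',y')$.
\end{lemma}

\begin{proof}
The kernel of $\pi_1(Y\setminus\{y\})\to H$ is defined intrinsically, so the cover depends only on the isomorphism class of $(Y,y)$. It extends to a holomorphic family over the universal deformation of $(Y,y)$. Hence $\Phi_\ell$ is well defined and holomorphic.

Put $Z=\Phi_\ell(Y,y)$. By Hurwitz's bound and \eqref{eq:genus}, the index of $H$ in $\Aut(Z)$ is less than $42(2h-1)$, hence less than $\ell$. So $H$ is a Sylow $\ell$-subgroup of $\Aut(Z)$. It is the only one, because the number of such subgroups divides this index and is congruent to $1$ modulo $\ell$. Therefore $Y=Z/H$ and its branch point $y$ are determined intrinsically by $Z$.
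\end{proof}

\subsection{Idea of the constructions}
A map from $\PP^1$ to the coarse space can be obtained from a family over a curve $\tS$ of high genus, provided the moduli map is invariant under a finite group $G$ with $\tS/G\simeq\PP^1$. This is the mechanism of both \cite{Oor} and \cite{GR}.

For \eqref{it:1} we let the branch points $P,Q$ in Zaal's construction move along a Hecke correspondence on the Klein quartic. This correspondence misses the diagonal and is invariant under all $168$ automorphisms. The $64$ choices of $L$ raise the genus, but enough of them are fixed by automorphisms to make the quotient rational. To prove Hodge-genericity we follow \cite{GR} in specializing to a CM point, and then use the rank of $\vartheta$.

For \eqref{it:2} we apply Lemma~\ref{lem:heis} twice. As no choices are made, the resulting surface is birational to $(C\times C)/\Aut(C)$, and it remains to pick a curve $C$ for which this quotient is rational.

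\subsection{The explicit correspondence}\label{sec:corr}
From here until the end of Section~\ref{sec:hodge}, $C$ is the Klein quartic $X(7)=\HH^*/\Gamma(7)$, with its action of $G=\PSL_2(\FF_7)$. Here $\HH^*=\HH\cup\PP^1(\QQ)$, and $[\tau]\in C$ denotes the class of $\tau$. We use the following classical facts \cite{Elk}.
\begin{itemize}
\item The curve $C$ is non-hyperelliptic of genus $3$.
\item The involutions of $G$ are all conjugate. Each has four fixed points and an elliptic quotient.
\item An element of order $7$ has a rational quotient and three fixed points. If it acts on the tangent line at one of them by $\zeta$, it acts at the other two by $\zeta^2$ and $\zeta^4$.
\end{itemize}

Let $\Delta\subset\PGL_2^+(\QQ)$ be the group generated by
\[
w=\begin{pmatrix}0&-1\\2&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
This is the Hecke triangle group of type $(2,4,\infty)$, and it contains the image of $\Gamma_0(2)$. The stabilizers of its three vertices are generated by $w$, $wT$ and $T$.

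Since $2$ is a square modulo $7$, reduction modulo $7$ sends every integer matrix whose determinant is a power of $2$ into $G\subset\PGL_2(\FF_7)$. We denote this map by $\rho$. It is surjective on $\Delta$, and $\rho(w),\rho(wT),\rho(T)$ have orders $2,4,7$. Hence
\[
\Sigma=\HH^*/\ker(\rho|_\Delta)
\]
is a connected $G$-cover of $\PP^1$ branched over three points. Let $s_2,s_4,s_7\in\Sigma$ be the images of the three vertices. Their stabilizers are generated by $\rho(w)$, $\rho(wT)$ and $\rho(T)$ respectively.

Define
\[
P(\tau)=[\tau],\qquad Q(\tau)=\rho(w)[w\tau].
\]
We have $[\gamma\tau]=\rho(\gamma)[\tau]$ for $\gamma\in\SL_2(\ZZ)$, and $wTw^{-1}\in\SL_2(\ZZ)$. It follows that
\begin{equation}\label{eq:equiv}
\begin{aligned}
P(T\tau)&=\rho(T)P(\tau),&\qquad Q(T\tau)&=\rho(T)Q(\tau),\\
P(w\tau)&=\rho(w)Q(\tau),&\qquad Q(w\tau)&=\rho(w)P(\tau).
\end{aligned}
\end{equation}
So $D=P+Q$ defines a $G$-equivariant morphism $D\colon\Sigma\to\Sym^2C$.

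\begin{lemma}\label{lem:corr}
The divisor $D(s)$ consists of two distinct points for every $s\in\Sigma$. At $s_7$ we have $\dot P\ne0$ and $\dot Q=0$. The automorphism $\rho(T)$ fixes both points of $D(s_7)$, and acts on the tangent lines at $P$ and $Q$ by $\zeta=e^{2\pi i/7}$ and $\zeta^2$ respectively.
\end{lemma}

\begin{proof}
Suppose that $P(\tau)=Q(\tau)$ with $\tau\in\HH$. Then there is $\delta\in\SL_2(\ZZ)$ with $\rho(\delta)=\rho(w)$ such that $m=\delta w$ fixes $\tau$. The integer matrix $m$ has determinant $2$ and is elliptic, so $(\tr m)^2-8\in\{-8,-7,-4\}$. But $m$ is scalar modulo $7$, so its discriminant $(\tr m)^2-8$ is divisible by $49$. This is a contradiction.

All cusps of $\Sigma$ are $G$-conjugate to $s_7$. A local parameter at $s_7$ is $t=e^{2\pi i\tau/7}$, and $T$ multiplies it by $\zeta$. Since $w\tau=-1/(2\tau)$, the point $Q(\tau)$ is the image of $[2\tau]$ under a fixed element of $G$. So in suitable local coordinates on $C$, the maps $P$ and $Q$ are given by $t$ and $t^2$. Together with \eqref{eq:equiv}, this gives the statements about velocities and tangent actions. Since $\zeta\neq\zeta^2$, the two points of $D(s_7)$ are distinct.
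\end{proof}

\section{Explicit constructions}

\subsection{A complete rational curve in $\Mc_3$}\label{sec:rational}
Let
\[
\tS=\{(s,L)\in\Sigma\times\Pic^1(C): L^2\simeq\Oc_C(D(s))\}.
\]
This is an \'etale cover of $\Sigma$ of degree $64$, whose fibers are torsors under $JC[2]$, and $G$ acts on it. By Lemma~\ref{lem:corr}, every point of $\tS$ has an associated Prym variety. The Torelli map identifies $\Mc_3$ with the open set of indecomposable points of $\Ac_3$, so Lemma~\ref{lem:prym}(a) gives a morphism $\tS\to\Mc_3$. It is $G$-invariant, and therefore induces
\[
\varphi\colon B=\tS/G\longrightarrow\Mc_3 .
\]
We will show that $B\simeq\PP^1$.

The map $B\to\Sigma/G\simeq\PP^1$ has degree $64$ and at most three branch points. The number $c_j$ of points of $B$ above the image of $s_j$ is the number of orbits of the stabilizer of $s_j$ on the $64$ square roots of $\Oc_C(D(s_j))$. We count these orbits in turn.

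\smallskip\noindent\emph{The point $s_2$.} Put $\sigma=\rho(w)$, and let $f\colon C\to E=C/\langle\sigma\rangle$ be the quotient map. By \eqref{eq:equiv} we have $D(s_2)=P+\sigma P=f^*e$ for some $e\in E$. Choose a fixed point $R$ of $\sigma$, and $\alpha\in\Pic^0(E)$ with $\alpha^2\simeq\Oc_E(e-f(R))$. Then $\Oc_C(R)\otimes f^*\alpha$ is a $\sigma$-invariant square root of $\Oc_C(D(s_2))$.

The invariant square roots therefore form a torsor under the kernel of $1+\sigma=f^*f_*$ on $JC[2]$. The image of this map lies in $f^*E[2]$, so the kernel has at least $16$ elements. Hence $c_2\ge16+48/2=40$.

\smallskip\noindent\emph{The point $s_4$.} By \eqref{eq:equiv}, the involution $\sigma'=\rho(wT)^2$ fixes each of the two points of $D(s_4)$. We claim that it fixes no square root.

If it did, it would lift to an automorphism $\tilde\sigma$ of the corresponding double cover $Y$. At the ramification point above $P$, the lift acts on the tangent line by $\pm i$, so $\tilde\sigma^2=\iota$. Now let $R\notin\{P,Q\}$ be another fixed point of $\sigma'$. The lift permutes the two points above $R$, so $\tilde\sigma^2$ fixes them, whereas $\iota$ exchanges them. This proves the claim. All orbits thus have length $4$, and $c_4=16$.

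\smallskip\noindent\emph{The point $s_7$.} The quotient of $C$ by $\rho(T)$ is rational, so $1+\rho(T)+\dots+\rho(T)^6=0$ on $JC$. Hence $\rho(T)$ fixes no non-zero element of $JC[2]$. It therefore fixes exactly one square root, which we call $L_0$, and $c_7=1+63/7=10$.

\begin{lemma}\label{lem:conn}
The curve $\tS$ is connected.
\end{lemma}

\begin{proof}
The cover $\tS\to\Sigma$ is pulled back from the squaring map $\Pic^1(C)\to\Pic^2(C)$. Its monodromy group is thus the group of translations by the image $N$ of
\[
D_*\colon H_1(\Sigma,\FF_2)\longrightarrow H_1(\Sym^2C,\FF_2)=H_1(C,\FF_2)=JC[2].
\]
The subgroup $N$ is stable under $G$.

The reflection $c(\tau)=-\bar\tau$ acts on matrices as conjugation by $\mathrm{diag}(-1,1)$. It commutes with the transformation $w$, inverts $T$, and normalizes $\Gamma(7)$ and $\ker(\rho|_\Delta)$. So it acts on $\Sigma$ and on $C$, compatibly with $D$. Hence $N$ is also stable under $c$.

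Through $\rho(T)$, the lattice $H_1(C,\ZZ)$ is a projective $\ZZ[\zeta]$-module of rank one, and $c$ is semilinear with respect to complex conjugation. The prime $2$ splits in $\ZZ[\zeta]$ into two primes, which complex conjugation exchanges. Thus $H_1(C,\FF_2)$ has exactly two non-zero proper $\ZZ[\zeta]$-submodules, and $c$ exchanges them. It follows that $N=0$ or $N=JC[2]$.

Suppose that $N=0$, so that $\tS$ is a disjoint union of copies of $\Sigma$. Since $\sigma$ has a fixed point on $\tS$, it preserves one of these copies. The conjugate involution $\sigma'$ then also preserves a copy, and so fixes the unique point of that copy above $s_4$. We saw that $\sigma'$ fixes no point above $s_4$. Hence $N=JC[2]$.
\end{proof}

The curve $B$ is therefore connected, and the Riemann--Hurwitz formula gives
\[
2g(B)-2=-128+\sum_{j}(64-c_j)\le 64-(40+16+10)=-2 .
\]
So $B\simeq\PP^1$. By Lemmas~\ref{lem:prym}(b) and~\ref{lem:corr}, the derivative of the period map is non-zero at $(s_7,L_0)$, so $\varphi$ is not constant. By L\"uroth's theorem, $\varphi(B)$ is a complete rational curve in $\Mc_3$.

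\subsection{The curve is Hodge-generic}\label{sec:hodge}
We first identify the Prym variety $A_0$ at the point $(s_7,L_0)$. As $L_0$ is invariant, $\rho(T)$ lifts to an automorphism $\beta$ of order $7$ of the double cover $Y$.

On $C$, the automorphism $\rho(T)$ fixes $P$, $Q$ and a third point $R$, with tangent actions $\zeta,\zeta^2,\zeta^4$. So $\beta$ has four fixed points. Its tangent action is $\zeta^4$ above $P$, it is $\zeta$ above $Q$, and it is $\zeta^4$ at both points above $R$. We apply the holomorphic Lefschetz formula to $C$ and to $Y$, and subtract. The trace of $\beta$ on the $\iota$-anti-invariant part of $H^1(Y,\Oc_Y)$ is then
\[
\frac1{1-\zeta^2}-\frac2{1-\zeta^4}=-\frac1{1+\xi}=\xi+\xi^3+\xi^5,\qquad\text{where }\xi=\zeta^2 .
\]
This trace is a sum of three seventh roots of unity, so the eigenvalues are $\xi,\xi^3,\xi^5$.

Thus $A_0$ has complex multiplication by $\QQ(\zeta)$, with CM type equivalent to $\{1,3,5\}\subset(\ZZ/7\ZZ)^\times$. This set is not stable under multiplication by $2$. The type is therefore not induced from $\QQ(\sqrt{-7})$, the only proper CM subfield. Hence $A_0$ is simple, with endomorphism algebra $\QQ(\zeta)$.

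After a finite \'etale base change $\Sigma'\to\tS$, the Prym varieties form an abelian scheme over which all endomorphisms of the geometric generic fiber are defined. Let $\mathcal K$ be its endomorphism algebra. Specialization embeds $\mathcal K$ in $\QQ(\zeta)$, and the Rosati involution acts on it as complex conjugation. Since the elements of $\mathcal K$ remain endomorphisms along the family, at every point of $\Sigma'$ we have
\begin{equation}\label{eq:adj}
\vartheta(as,s')=\vartheta(s,\bar as')\qquad\text{for all }a\in\mathcal K .
\end{equation}
If $\mathcal K\ne\QQ$, then $\mathcal K$ contains $\QQ(\sqrt{-7})$ or the cubic field $F=\QQ(\zeta+\zeta^{-1})$. We exclude both cases.

Suppose that $\sqrt{-7}\in\mathcal K$. By \eqref{eq:adj}, both eigenspaces of $\sqrt{-7}$ on $H^{1,0}$ are isotropic for $\vartheta$. So $\vartheta$ has even rank at every point. But it has rank $1$ above $s_7$, by Lemmas~\ref{lem:prym}(b) and~\ref{lem:corr}.

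Suppose that $F\subset\mathcal K$. The monodromy group is then a subgroup of $\SL_2(F)$. The real variation of Hodge structure splits into three pieces of rank two, one for each embedding of $F$, and $\vartheta=\mathrm{diag}(\vartheta_1,\vartheta_2,\vartheta_3)$ accordingly. Since $\vartheta$ has rank at most $2$ everywhere and $\Sigma'$ is connected, some $\vartheta_i$ vanishes identically.

The Hodge line in the $i$-th piece is then flat, and so is its complex conjugate. The monodromy of this piece is therefore abelian. As $\SL_2(F)$ acts faithfully on each piece, the whole monodromy group is abelian. The identity component of its Zariski closure is semisimple by \cite[4.2.9]{Del}, so the monodromy group is finite. The period map of the complete curve $\Sigma'$ is then constant, which we know to be false.

Thus $\mathcal K=\QQ$, and a very general member of the family has endomorphism algebra $\QQ$. An abelian variety of odd dimension with endomorphism algebra $\QQ$ has the full symplectic group as its Hodge group \cite[Thm.~1]{Rib}. This proves item \eqref{it:1} of Theorem~\ref{thm:main}.

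\subsection{A complete rational surface}\label{sec:surface}
Let $X\subset\Mc_h$ be a complete subvariety. Its preimage in $\Mc_{h,1}$ is complete, of dimension $\dim X+1$. By Lemma~\ref{lem:heis} and Chow's theorem, the image of this preimage under $\Phi_\ell$ is a complete subvariety $X^+\subset\Mc_g$ of the same dimension.

Now let $C$ be any curve of genus at least $2$. Put $X_0=\{[C]\}$ and $X_{d+1}=X_d^+$, choosing at each step a prime as in Lemma~\ref{lem:heis}. Then $X_d$ is complete of dimension $d$.

\begin{lemma}\label{lem:X2}
The surface $(C\times C)/\Aut(C)$ is the normalization of $X_2$.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be the first two primes. Given $(p,q)\in C\times C$, put $Y_p=\Phi_\ell(C,p)$, choose $\tilde q\in Y_p$ above $q$, and set
\[
\Psi(p,q)=\Phi_{\ell'}(Y_p,\tilde q)\in X_2 .
\]
The Galois group $H$ of $Y_p\to C$ is transitive on each fiber, so $\Psi(p,q)$ does not depend on $\tilde q$.

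As $p$ varies in a small disc $U$, the curves $Y_p$ form a smooth family $\mathcal Y\to U$. The holomorphic map $(p,\tilde q)\mapsto\Phi_{\ell'}(Y_p,\tilde q)$ on $\mathcal Y$ is $H$-invariant, so it descends to $\mathcal Y/H=U\times C$. Thus $\Psi$ is holomorphic, and hence algebraic. By construction it is $\Aut(C)$-invariant and maps onto $X_2$.

Suppose that $\Psi(p,q)=\Psi(p',q')$. By Lemma~\ref{lem:heis} there is an isomorphism $(Y_p,\tilde q)\to(Y_{p'},\tilde q')$. By the same lemma, it descends to an automorphism of $C$ that sends $p$ to $p'$. This automorphism also sends $q$ to $q'$. So $\Psi$ induces a bijective morphism from the normal projective surface $(C\times C)/\Aut(C)$ onto $X_2$. Such a morphism is finite and birational.
\end{proof}

We take for $C$ the genus $2$ curve $y^2-x^5=1$. Its automorphism group is $\mu_{10}$, acting by $(x,y)\mapsto(\nu^2x,\nu^5y)$. We describe the quotient by the device used for Fermat varieties in \cite{SK}. Let $\CC^*$ act with weights $(2,5,2,5)$ on the threefold
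\[
W=\{(x_1,y_1,x_2,y_2): y_1^2-x_1^5=y_2^2-x_2^5\ne0\}.
\]
The common value of the two sides has weight $10$. Scaling it to $1$ identifies $W/\CC^*$ with an open subset of $(C\times C)/\mu_{10}$.

With $u=y_1+y_2$ and $v=y_1-y_2$, the equation of $W$ becomes $uv=x_1^5-x_2^5$, which we can solve for $v$. The function field of $W/\CC^*$ is therefore $\CC(x_2/x_1,\,u^2/x_1^5)$. By Lemma~\ref{lem:X2}, the complete surface $X_2$ is rational.

Explicitly, we may take $\ell=127$. The curves $Y_p$ then have genus $h=1+190\cdot127^4$. Every prime $\ell'>42(2h-1)$ gives a complete rational surface in $\Mc_g$, where $2g-2=\ell'^{\,2h}((2h-1)\ell'-1)$. This proves item \eqref{it:2} of Theorem~\ref{thm:main}.

For item \eqref{it:3}, identify a dense open subset of $X_2$ with an open subset $U\subset\PP^2$. Any smooth projective curve is birational to a plane curve, and after a projective transformation this plane curve meets $U$. The closure in $X_2$ of its intersection with $U$ is a complete curve in $\Mc_g$ whose normalization is the given curve.

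\subsection{Rational curves through a very general point of $\Mc_3$}
We prove Proposition~\ref{prop:general}. The theta series of the lattice $E_8$ is a non-zero Siegel modular form of weight $4$ for $\Sp(6,\ZZ)$. Multiplying it by $\bigwedge_{i\le j}d\tau_{ij}$ gives an invariant holomorphic $6$-form on the Siegel upper half space. Invariant forms of top degree extend to any resolution of a finite quotient singularity \cite{Fre}. We thus obtain a non-zero regular $6$-form $\omega$ on a resolution $M'$ of $\Mc_3\subset\Ac_3$.

Let $M$ be a smooth projective compactification of $M'$. The strict transform $R$ of a complete rational curve through a very general point of $\Mc_3$ lies in $M'$, and it is not contained in the zero locus of $\omega$. Hence $K_M\cdot R\ge0$. On the other hand, a rational curve through a very general point of $M$ is free \cite[II.3.11]{Kol}, so $K_M\cdot R\le-2$. This contradiction proves the proposition.

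\subsection{General type in dimension at least seven}
We prove Proposition~\ref{prop:seven}. Let $C\to\bar C=C/G$ have branch points $b_j$ with ramification indices $m_j$, and consider the $\QQ$-divisor
\[
\Lambda=K_{\bar C}+\sum_j\Bigl(1-\frac1{\min(m_j,7)}\Bigr)b_j .
\]
The orbifold $(\bar C;m_j)$ is hyperbolic. It remains hyperbolic when the orders are truncated at $7$, because the only non-hyperbolic signatures having an entry $7$ are those of genus zero with at most two points, and $(2,2,7)$. So $\deg\Lambda>0$.

Let $k$ be sufficiently divisible. A section of $k\Lambda$ pulls back to a regular $G$-invariant $k$-canonical form $\alpha$ on $C$. At a point $c$ whose stabilizer has order $m$, it satisfies
\begin{equation}\label{eq:vanish}
k+\ord_c\alpha\ge\frac{km}{\min(m,7)}\ge\frac{km}7 .
\end{equation}
Given $n\ge7$ such forms, put $\omega=\alpha_1\boxtimes\dots\boxtimes\alpha_n$. We claim that $\omega$ descends to a regular pluricanonical form on any resolution of $C^n/G$.

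Take a prime divisor on the resolution. Extend its valuation to a divisorial valuation $v$ of $\CC(C^n)$, normalized to have value group $\ZZ$, and let $e$ be the order of its inertia group. We must show that $\omega$, as a $k$-canonical form, has order at least $k(e-1)$ along $v$. This is clear if $e=1$.

If $e>1$, the inertia group fixes the center of $v$ pointwise. Its fixed points on $C^n$ are isolated, so the center is a point $(c_1,\dots,c_n)$, and each $c_i$ has a stabilizer of order at least $e$. Let $z_i$ be a local parameter at $c_i$. Then $v(z_i)\ge1$, and $\bigwedge_i dz_i/z_i$ has at most a simple pole along $v$. By \eqref{eq:vanish}, the order of $\omega$ along $v$ is at least
\[
-k+\sum_{i=1}^n(k+\ord_{c_i}\alpha_i)\,v(z_i)\ \ge\ -k+\frac{nke}7\ \ge\ k(e-1),
\]
which proves the claim. For large $k$, these forms define the finite map $C^n/G\to\bar C^n$ followed by an embedding. Hence $C^n/G$ is of general type.

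Finally, by Lemma~\ref{lem:heis} a point of $X_d$ determines a tower of covers $Y_d\to\dots\to Y_1\to C$ up to isomorphism. These isomorphism classes form a compact complex space, which maps holomorphically and bijectively onto $X_d$. Sending a tower to the images in $C$ of its $d$ successive branch points gives a finite map from this space to $C^d/\Aut(C)$. Projecting to $n$ suitable coordinates, we see that every $n$-dimensional subvariety of $X_d$ has a dominant, generically finite rational map to $C^n/\Aut(C)$. For $n\ge7$ it is therefore of general type.

\end{document}
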